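\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.0in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{mainCorollary}[mainTheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Isotopy Versus Equivariant Isotopy via the Fundamental Group}
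\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group act on a closed manifold of dimension at least three. Lucas gave conditions under which the group of equivariant mapping classes that become trivial on forgetting the action is not finitely generated. We give a short proof of his theorem, using only the action of these classes on the fundamental group of the space of free orbits. The proof needs a weaker hypothesis on the fixed sets, and in dimension three this hypothesis holds for every non-free action.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main question and result}
Throughout, $M$ is a closed connected oriented smooth $n$-manifold and $G$ is a finite subgroup of the group $\Diff(M)$ of orientation-preserving diffeomorphisms. Write $\Diff(M)^G$ for the centralizer of $G$, whose elements we call \emph{equivariant}. Forgetting the action gives a homomorphism
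\[
\calP_G:\Gamma_G(M)=\pi_0(\Diff(M)^G)\longrightarrow \pi_0(\Diff(M))=\Mod(M).
\]
How far is $\calP_G$ from being injective?

For surfaces of genus at least two it is injective, by work of Birman--Hilden \cite{BH} and Maclachlan--Harvey \cite{MH}; see the survey \cite{MW}. Lucas showed that the kernel is often infinite for $3$-manifolds \cite{L1}, and then proved the following theorem \cite[Thm~A]{L2}. Here $M^\circ\subseteq M$ is the union of the free orbits.

\begin{mainTheorem}[Lucas]\label{thm:lucas}
Let $n\geq 3$, and suppose that:
\begin{itemize}
\item $M^\circ/G$ is a connected sum of $k\geq 3$ manifolds, none of them simply connected;
\item some $g_0\in G$ has a nonempty orientable component $B\subseteq\Fix(g_0)$ of codimension $2$ with $[B]=0$ in $H_{n-2}(M;\Z/\ell\Z)$ for some $\ell>1$.
\end{itemize}
Then $\Ker(\calP_G)$ (i) contains a subgroup virtually isomorphic to a free product of two nontrivial groups, and (ii) is not finitely generated.
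\end{mainTheorem}

The purpose of this paper is to give a simpler proof. The second hypothesis will be used only to see that a small circle linking $B$ is essential in $M^\circ$, so we obtain a stronger statement.

\begin{mainTheorem}\label{thm:main}
Let $n\geq 3$, and suppose that:
\begin{itemize}
\item $M^\circ/G\cong Q_0\#Q_1\#Q_2$, where no $Q_i$ is simply connected;
\item the map $\pi_1(M^\circ)\to\pi_1(M)$ is not injective.
\end{itemize}
Then $\Ker(\calP_G)$ (i) contains a free group of rank two, and (ii) is not finitely generated.
\end{mainTheorem}

\begin{mainCorollary}\label{cor:three}
If $n=3$, the second hypothesis of Theorem \ref{thm:main} can be replaced by the assumption that $G$ does not act freely.
\end{mainCorollary}

In the situation of Corollary \ref{cor:three}, the kernel was known to be infinite \cite[Thm~A]{L1}.

\subsection{Proof idea}
The group $\Ker(\calP_G)$ acts by outer automorphisms on
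\[
\Pi=\pi_1(M^\circ/G)=A_0*A_1*A_2,\qquad A_i\cong\pi_1(Q_i).
\]
Put $R=\Ker(\pi_1(M^\circ)\to\pi_1(M))$. Each of these outer automorphisms has a representative $\phi$ inducing the identity on $\Pi/R$, so that $\phi(g)g^{-1}\in R$ for all $g\in\Pi$.

We assign to each element of $R$ a finite \emph{support}. Informally, an element of $R$ is a loop in the universal cover of $M$, and its support records which lifts of the $Q_0$-summand contain fixed sets that it links. For a given $g$, the supports of the elements $\phi(g)g^{-1}$ stay inside one finite set as $\phi$ ranges over a finitely generated group. On the other hand, sliding $Q_2$ around a distant fixed set gives an element of $\Ker(\calP_G)$ with distant support. Having three summands ensures that this cannot be undone by an inner automorphism.

\subsection{Relation to earlier work}
Lucas proves part (ii) of Theorem \ref{thm:lucas} in \cite[\S\S4--7]{L2}. He follows $B$ through an isotopy to obtain a homology class in an infinite cover of $M$, shows that the class is well defined, evaluates it on an explicit isotopy, and proves that infinitely many such classes are independent. The support argument of Section \ref{sec:algebra} replaces these four steps. It does not recover his obstruction map, which gives an abelian quotient of a finite index subgroup of the kernel.

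Several of our ingredients are borrowed. Summand slides around meridians are the elements used in \cite{L1,L2}, and the free splitting of the orbifold group $\Pi/R$ appears for $n=3$ in \cite{L1}. The use of trivial centralizers goes back to Birman--Hilden \cite{BH}; compare \cite[\S5.4]{L2}. The action in Lemma \ref{lem:support} is an instance of the wreath product approach to free products \cite{RS}, and finite supports are the usual reason that the base of a lamplighter group is not finitely generated. Lemma \ref{lem:local} is the familiar relation among the boundary twists of a sphere with holes (see \cite{HW}); it lets us construct the slides without spaces of embeddings. No result of \cite{L1,L2} is used in the proofs.

\subsection{Outline}
Section \ref{sec:algebra} proves a criterion for a group of outer automorphisms of a free product not to be finitely generated. Sections \ref{sec:action} and \ref{sec:slides} verify its two hypotheses for $\Ker(\calP_G)$. Section \ref{sec:proof} deduces the results above and treats locally linear topological actions.

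\section{Automorphisms of Free Products}\label{sec:algebra}

This section is pure group theory. We state the criterion in Section \ref{subsec:criterion}, define supports in Section \ref{subsec:supports}, and prove the criterion in Section \ref{subsec:pf-criterion}.

\subsection{The criterion}\label{subsec:criterion}
Let $\Pi=A_0*A_1*A_2$ with each $A_i$ nontrivial, and let $R$ be a normal subgroup. A bar denotes the image in $\ol\Pi=\Pi/R$. Suppose we are given a conjugation-invariant set of elements of $\Pi$, called \emph{meridians}, such that:
\begin{enumerate}[label=(M\arabic*)]
\item each meridian is conjugate into some $A_i$;
\item for each meridian $m$, the element $\ol m$ has finite order $d(m)\geq 2$;
\item the elements $\widehat m=m^{d(m)}$ generate $R$.
\end{enumerate}
Call an automorphism $\phi$ of $\Pi$ \emph{admissible} if it permutes the meridians and $\ol{\phi(g)}=\ol g$ for all $g\in\Pi$. The admissible automorphisms form a group. For $x\in A_0*A_1$, let $\sigma_x$ be the automorphism which acts by $g\mapsto xgx^{-1}$ on $A_0*A_1$ and by the identity on $A_2$.

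\begin{proposition}\label{prop:criterion}
Let $m\in A_0$ be a meridian with $r=\widehat m\neq 1$. Let $H\leq\Out(\Pi)$ be a subgroup such that
\begin{itemize}
\item every element of $H$ has an admissible representative, and
\item $[\sigma_x]\in H$ for every conjugate $x$ of $r$ in $A_0*A_1$.
\end{itemize}
Then $H$ (i) contains a free group of rank two, and (ii) is not finitely generated.
\end{proposition}

We first identify $\ol\Pi$.

\begin{lemma}\label{lem:quotient}
We have $\ol\Pi=\ol A_0*\ol A_1*\ol A_2$, with each factor nontrivial. Every finite index subgroup of $\ol\Pi$ has trivial centralizer.
\end{lemma}
\begin{proof}
By (M1) and (M3), $\ol\Pi$ is obtained by killing $\widehat\mu$ for each meridian $\mu$ lying in a factor $A_i$. This gives the splitting. If $A_i$ contains a meridian, then $\ol A_i\neq 1$ by (M2); if not, then $\ol A_i\cong A_i$.

Let $z\neq 1$ be a reduced word starting in $\ol A_i$ and ending in $\ol A_j$. Choose $k\notin\{i,j\}$ and $l\notin\{i,k\}$, and nontrivial elements $y_k\in\ol A_k$ and $y_l\in\ol A_l$. Any finite index subgroup contains a positive power $w$ of $y_ky_l$. The words $zw$ and $wz$ are reduced and start in different factors, so $zw\neq wz$.
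\end{proof}

\subsection{Supports}\label{subsec:supports}
The group $\Pi$ acts, through $\ol\Pi$, on the set of cosets $V=\ol\Pi/\ol A_0$. Let $o$ be the trivial coset. Conjugates of a free factor by elements of different cosets intersect trivially, so a nontrivial element of $\ol\Pi$ fixes at most one point of $V$. For $v\in V$ and $x\in R$, define
\[
R_v=\langle\,\widehat\mu : \mu\text{ is a meridian with }\mu v\neq v\,\rangle,
\qquad
\supp(x)=\{v\in V: x\notin R_v\}.
\]
Three properties are immediate.
\begin{enumerate}[label=(S\arabic*)]
\item Admissible automorphisms preserve each $R_v$, since they permute its generators.
\item For $g\in\Pi$ we have $gR_vg^{-1}=R_{gv}$, and hence $\supp(gxg^{-1})=g\supp(x)$.
\item Since each $R_v$ is a subgroup, all $x,y\in R$ satisfy
\[
\supp(x)\sd\supp(y)\subseteq\supp(xy^{\pm1})\subseteq\supp(x)\cup\supp(y),
\]
where $\sd$ denotes symmetric difference.
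\end{enumerate}

\begin{lemma}\label{lem:support}
Every element of $R$ has finite support. If $m\in A_0$ is a meridian with $\widehat m\neq 1$, then $\supp(\widehat m)=\{o\}$.
\end{lemma}
\begin{proof}
For any meridian $\mu$, the set $\supp(\widehat\mu)$ consists of fixed points of $\ol\mu\neq 1$, so it has at most one element. By (M3) and (S3), all supports are finite. It remains to show that $\widehat m\notin R_o$.

Let $a\in A_i$ act on $V\times A_0$ by
\[
a\cdot(v,y)=\begin{cases}(o,ay)&\text{if $i=0$ and $v=o$},\\ (av,y)&\text{otherwise.}\end{cases}
\]
As $A_0$ fixes $o$, this is an action of each $A_i$. It therefore extends to an action of $\Pi$ covering the action on $V$.

We claim that if a meridian $\mu$ moves $v$, then $\widehat\mu$ fixes $\{v\}\times A_0$ pointwise. The claim is invariant under conjugation, so we may assume $\mu\in A_i$. Since $\mu v\neq v$, we are in the second case of the formula, and $\widehat\mu\cdot(v,y)=(\widehat\mu v,y)=(v,y)$. This proves the claim. Hence $R_o$ fixes $(o,1)$, whereas $\widehat m\cdot(o,1)=(o,\widehat m)$.
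\end{proof}

\subsection{Proof of Proposition \ref{prop:criterion}}\label{subsec:pf-criterion}
Fix $a_1\in A_1$ and $a\in A_2$ with nontrivial images in $\ol\Pi$.

\smallskip
\emph{Part (i).} The homomorphism $x\mapsto[\sigma_x]$ from $A_0*A_1$ to $\Out(\Pi)$ is injective. Indeed, the centralizer of $A_i$ lies in $A_i$, so if $\sigma_x=\Inn(s)$ then $s\in A_2$ and $s^{-1}x\in A_0\cap A_1=1$, which forces $x=1$. Thus $H$ contains a copy of the normal closure of $r$ in $A_0*A_1$. This normal closure contains
\[
[r,a_1]\qquad\text{and}\qquad m[r,a_1]m^{-1}=[mr,a_1][m,a_1]^{-1},
\]
where $[x,y]=xyx^{-1}y^{-1}$. The commutators $[x,y]$ with $1\neq x\in A_0$ and $1\neq y\in A_1$ are a basis of a free subgroup of $A_0*A_1$ \cite[\S I.1.3, Prop~4]{Serre}. Since $r$, $mr$ and $m$ are distinct and nontrivial, the two displayed elements generate a free group of rank two.

\smallskip
\emph{Part (ii).} Put $b=ma_1$. Neither $\ol a$ nor any nonzero power of $\ol b$ is conjugate into $\ol A_0$, so these elements fix no point of $V$. For $j\in\Z$, set $r_j=b^jrb^{-j}$ and $v_j=b^jo$. The points $v_j$ are distinct, and $\supp(r_j)=\{v_j\}$ by Lemma \ref{lem:support} and (S2).

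Suppose $H$ is finitely generated. Choose admissible representatives of finitely many generators, and let $\widetilde H$ be the group they generate. Let $F\subseteq V$ be the union of the finite sets $\supp(\phi(a)a^{-1})$ and $\supp(\phi(b)b^{-1})$ over these representatives $\phi$. If $v\notin F$, then by (S1) each representative preserves the cosets $R_va$ and $R_vb$. So does all of $\widetilde H$, which means that
\begin{equation}\label{eq:bounded}
\supp(\phi(a)a^{-1})\subseteq F\quad\text{and}\quad\supp(\phi(b)b^{-1})\subseteq F\qquad\text{for all }\phi\in\widetilde H.
\end{equation}

For each $j$ there is $s_j\in\Pi$ with $\phi_j=\Inn(s_j)\circ\sigma_{r_j}\in\widetilde H$. Both $\phi_j$ and $\sigma_{r_j}$ induce the identity on $\ol\Pi$, which has trivial center, so $s_j\in R$. With $t_j=s_jr_j$, we have
\[
\phi_j(a)a^{-1}=s_j\,(as_ja^{-1})^{-1},\qquad \phi_j(b)b^{-1}=t_j\,(bt_jb^{-1})^{-1}.
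\]
Write $S_j=\supp(s_j)$ and $T_j=\supp(t_j)$. Then \eqref{eq:bounded}, (S2) and (S3) give
\[
S_j\sd aS_j\subseteq F,\qquad T_j\sd bT_j\subseteq F.
\]

A finite set $X\subseteq V$ is determined by $X\sd bX$: if $X'$ is another finite set with the same value, then $X\sd X'$ is finite and $b$-invariant, and so is empty. Since $F$ has finitely many subsets, only finitely many different sets $T_j$ occur, and their union $T$ is finite.

Now choose $j$ with $v_j\notin F\cup T\cup aT$. Applying (S3) to $s_j=t_jr_j^{-1}$ gives $S_j=T_j\cup\{v_j\}$. Thus $v_j$ lies in $S_j$ but not in $aS_j=aT_j\cup\{av_j\}$. It follows that $v_j\in F$, a contradiction. \qed

\begin{remark}
Take $\Pi$ free on $x_1,\dots,x_k$ with $k\geq3$, let $\ol\Pi=(\Z/d\Z)^{*k}$ with $d\geq2$, and let the meridians be the conjugates of the $x_i^{\pm1}$. The admissible automorphisms are then the symmetric automorphisms acting trivially on $\ol\Pi$. By Proposition \ref{prop:criterion}, neither this group nor its image in $\Out(\Pi)$ is finitely generated. This recovers \cite[Thm~D]{L2} without any topology.
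\end{remark}

\section{The Action on the Fundamental Group}\label{sec:action}

From now on $n\geq 3$ and $N=M^\circ/G\cong Q_0\#Q_1\#Q_2$, with no $Q_i$ simply connected. We show that $\pi_1(N)$ fits the setting of Section \ref{sec:algebra}, and that $\Ker(\calP_G)$ acts on it by admissible automorphisms.

\subsection{Meridians}\label{subsec:meridians}
Choose disjoint $(n-1)$-spheres $\Sigma_0,\Sigma_1,\Sigma_2$ cutting $N$ into a central sphere with three holes and three pieces $Q_i^*$, where $Q_i^*$ is $Q_i$ minus an open disk and $\partial Q_i^*=\Sigma_i$. With a base point $*$ in the central piece, van Kampen's theorem gives $\Pi=\pi_1(N)=A_0*A_1*A_2$, where $A_i\cong\pi_1(Q_i)$.

A \emph{standard chart} is an open set $U\subseteq M$ with a diffeomorphism $U\cong\R^{n-2}\times\C$ such that, for some $d\geq2$, the stabilizer of $U$ in $G$ acts as the group of $d$th roots of unity on $\C$, and the other elements of $G$ move $U$ off itself. Its \emph{normal circle} is the loop $t\mapsto(0,e^{2\pi it})$ in $M^\circ$, for $0\leq t\leq1$. The part $0\leq t\leq 1/d$ projects to a loop in $N$. We call an element of $\Pi$ a \emph{meridian} if it is freely homotopic to such a loop. Restricting a standard chart to a small ball about the origin and reparametrizing radially does not change these free homotopy classes.

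Using a $G$-invariant metric, the exponential map linearizes the action of each point stabilizer $G_p$, which acts faithfully and preserves orientation. Hence the fixed set of each nontrivial subgroup of $G$ is a finite union of closed submanifolds of codimension at least $2$. Let $Z$ be the union of all components of codimension at least $3$ of these fixed sets. If $p\in M\setminus(M^\circ\cup Z)$, then $G_p$ fixes a subspace of codimension exactly $2$ in $T_pM$ and rotates the normal plane. So $p$ is the origin of a standard chart.

By general position, paths in $M$ with ends in $M^\circ$ can be pushed into $M^\circ$. Likewise, singular disks with boundary in $M^\circ$ can be made to miss $Z$ and to meet the rest of $M\setminus M^\circ$ transversely in finitely many points. Therefore $M^\circ$ is connected, the map $\pi_1(M^\circ)\to\pi_1(M)$ is onto, and its kernel $R$ is generated by the elements freely homotopic to normal circles.

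View $\pi_1(M^\circ)$ as a normal subgroup of $\Pi$ with quotient $G$. Since $G$ permutes the standard charts, $R$ is normal in $\Pi$, and $\ol\Pi=\Pi/R$ contains $\pi_1(M)$ as a normal subgroup of finite index. A meridian $m$ of a chart of order $d$ has order $d$ in $G$, and $m^d$ lifts to a loop freely homotopic to a normal circle. This gives (M2) and (M3). After shrinking, a standard chart misses the preimages of the compact spheres $\Sigma_i$, which gives (M1).

\subsection{The action of the kernel}
Equivariant diffeomorphisms and isotopies preserve $M^\circ$ and descend to $N$. We thus have a homomorphism $\Theta:\Gamma_G(M)\to\Out(\Pi)$.

\begin{proposition}\label{prop:admissible}
Every element of $\Theta(\Ker(\calP_G))$ has an admissible representative.
\end{proposition}
\begin{proof}
Let $f$ be equivariant and isotopic to the identity. Let $\gamma$ be the track of the base point of $M^\circ$ under an isotopy from the identity to $f$, pushed into $M^\circ$ rel endpoints. The projection of $\gamma$ to $N$ determines a representative $\phi$ of $\Theta([f])$. It permutes the meridians, because $f$ permutes the standard charts.

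On $\pi_1(M^\circ)$, the map $\phi$ is $c\mapsto\gamma\cdot f(c)\cdot\gamma^{-1}$, and this induces the identity on $\pi_1(M)$. So $\phi$ descends to an automorphism $\ol\phi$ of $\ol\Pi$ fixing $\pi_1(M)$ pointwise. For $g\in\ol\Pi$ and $c\in\pi_1(M)$, we get
\[
gcg^{-1}=\ol\phi(gcg^{-1})=\ol\phi(g)\,c\,\ol\phi(g)^{-1}.
\]
Thus $g^{-1}\ol\phi(g)$ centralizes $\pi_1(M)$, and is trivial by Lemma \ref{lem:quotient}.
\end{proof}

\section{Summand Slides}\label{sec:slides}

Assume now that $R\neq1$, so that some standard chart $U$ has a normal circle which is essential in $M^\circ$. After shrinking $U$ and relabeling the summands, we may assume that $U\cap M^\circ$ projects into the interior of $Q_0^*$. Let $m\in A_0$ be a meridian coming from $U$, so $r=\widehat m\neq1$. The goal of this section is the following.

\begin{proposition}\label{prop:slides}
For every conjugate $x$ of $r$ in $A_0*A_1$, we have $[\sigma_x]\in\Theta(\Ker(\calP_G))$.
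\end{proposition}

We build a model slide in Euclidean space, and then transplant it to $M$.

\subsection{A local model}
Let $\rho_t(y,z)=(y,e^{2\pi it}z)$ on $\R^{n-2}\times\C$. Fix $d\geq2$, and for $1\leq j\leq d$ let $E_j$ be the closed ball of radius $\delta$ about $c_j=\rho_{j/d}(0,1)$.

\begin{lemma}\label{lem:local}
For small $\delta$, there is a compactly supported isotopy $h_t$ of $\R^{n-2}\times\C$, starting at the identity, such that:
\begin{enumerate}[label=(\roman*)]
\item each $h_t$ commutes with $\rho_{1/d}$, and $h_t(c_j)=\rho_t(c_j)$;
\item $h_1$ is joined to the identity by a compactly supported isotopy fixing every $E_j$ pointwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a smooth function $\beta$ on $[0,\infty)$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a center $c$ and a radius $\varepsilon$, define diffeomorphisms
\[
\tau^{c,\varepsilon}_t(p)=c+\rho_{t\beta(|p-c|/\varepsilon)}(p-c).
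\]
Note that $\tau_{\pm1}^{c,\varepsilon}$ is supported in the shell $\varepsilon\leq|p-c|\leq2\varepsilon$.

Since $n\geq3$, we can choose distinct points $c_j'=(y_j,0)$ on the axis of rotation. Move each $c_j$ linearly to $c_j+c_j'$, and then linearly to $c_j'$. No two of the points collide. So for small $\delta$, isotopy extension gives a compactly supported diffeomorphism $u$ that translates the $2\delta$-ball about each $c_j$ onto the $2\delta$-ball about $c_j'$, the balls in each family being disjoint. Take $L$ so large that the $L$-ball about $0$ contains all these balls and the support of $u$. Set
\[
h_t=\tau_t^{0,L}\circ\prod_j\tau_{-t}^{c_j,\delta},\qquad
h_t'=\tau_t^{0,L}\circ\prod_j\tau_{-t}^{c_j',\delta}.
\]
Conjugation by $\rho_{1/d}$ fixes the first factor of $h_t$ and permutes the others, which commute with each other and fix the $c_j$. This proves (i).

The map $u$ commutes with $\tau_1^{0,L}$ and conjugates $\tau_{-1}^{c_j,\delta}$ to $\tau_{-1}^{c_j',\delta}$, so $h_1=u^{-1}h_1'u$. Because $c_j'$ lies on the axis, $h_t'$ restricts to $\rho_t\rho_{-t}=\mathrm{id}$ on $u(E_j)$. Hence $u^{-1}h_t'u$ is the isotopy required in (ii).
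\end{proof}

\subsection{Proof of Proposition \ref{prop:slides}}
Put the base point $*$ on $\Sigma_2$. Let $Y$ be obtained from $N$ by replacing $Q_2^*$ with a disk $D$, so that $\pi_1(Y,*)=A_0*A_1$.

As $\Sigma_2$ is simply connected, its preimage in $M$ is $G\times\Sigma_2$. This preimage divides $M$ into two invariant parts, the closures of the preimages of the two sides of $\Sigma_2$. Here we use that $M\setminus M^\circ$ is nowhere dense and does not locally separate $M$. Let $P$ be obtained from $M$ by replacing the part over $Q_2^*$ with $G\times D$. Then $P$ is a closed, possibly disconnected $G$-manifold containing $U$, and its free part $P^\circ$ is a $G$-cover of $Y$.

Place the isotopy of Lemma \ref{lem:local} in $U$, and copy it to the translates of $U$. We get an equivariant isotopy of $P$, still denoted $h_t$, which descends to an isotopy $\ol h_t$ of $Y$. Take $\delta$ small enough that the $E_j$ miss the axis and project to a single disk $E\subseteq Y$, with center $c$. Then $h_1$ is isotopic to the identity rel the preimage of $E$, by applying part (ii) of the lemma in each translate of $U$. By part (i), the track of $c$ under $\ol h_t$ is the projection $\lambda$ of the normal circle. So $\ol h_1$ acts on $\pi_1(Y,c)$ by $g\mapsto\lambda^{-1}g\lambda$.

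Since $x$ is conjugate to $r$, we can write $x=\gamma\lambda\gamma^{-1}$ for a path $\gamma$ in $Y$ from $*$ to $c$. Shrink $D$ towards $*$ and then push $*$ along $\gamma$. This gives a compactly supported isotopy of $Y$ from the identity to a diffeomorphism $k$ which maps $D$ into the interior of $E$ and satisfies $k(*)=c$ and $k_*(x)=\lambda$. Lifting the isotopy to $P^\circ$ and extending by the identity, we obtain an equivariant diffeomorphism $\widetilde k$ of $P$ covering $k$.

Consider the equivariant diffeomorphism $f=\widetilde k^{-1}h_1^{-1}\widetilde k$ of $P$. It is isotopic to the identity rel a neighborhood of $G\times D$. Remove $G\times D$, glue back the part of $M$ over $Q_2^*$, and extend both $f$ and the isotopy by the identity. The result is an element of $\Ker(\calP_G)$. It acts trivially on $A_2$, and it acts on $A_0*A_1$ as $k^{-1}\ol h_1^{\,-1}k$ does, namely by $g\mapsto xgx^{-1}$. Its image under $\Theta$ is therefore $[\sigma_x]$. \qed

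\section{Proofs of the Main Results}\label{sec:proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:admissible} and \ref{prop:slides}, the group $H=\Theta(\Ker(\calP_G))$ satisfies the hypotheses of Proposition \ref{prop:criterion}. So $H$ contains a free group of rank two and is not finitely generated. Both properties pass to any group that surjects onto $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lucas}]
Grouping summands reduces to $k=3$. For dimension reasons, $B$ has a point outside the set $Z$ of Section \ref{subsec:meridians}. In a standard chart at this point, $B$ is $\R^{n-2}\times\{0\}$. Suppose the normal circle bounded a singular disk in $M^\circ$. Together with the unit disk in $\{0\}\times\C$, this would give a map $S^2\to M$ meeting $B$ once, transversely. Its intersection number with $B$ would be $\pm1$, which is impossible since $[B]=0$ modulo $\ell$. Thus $R\neq1$, and Theorem \ref{thm:main} applies. The group $\Z*\Z$ it provides is a free product as required in (i).
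\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
A nontrivial element of $G$ with a fixed point fixes a circle, so there is a standard chart. Let $m$ be a meridian coming from it. Using polar coordinates in the chart, attach to $N$ an open annulus as boundary, with core freely homotopic to $m$. If $\widehat m=1$, this annulus is not $\pi_1$-injective. By the loop theorem \cite[Thm~4.2]{Hempel}, some essential simple closed curve in the annulus then bounds a disk. Such a curve is homotopic to $m^{\pm1}$, so $m=1$, contradicting (M2). Hence $R\neq1$.
\end{proof}

\subsection{Adaptations to the topological setting}
Suppose instead that $M$ is a topological manifold, that $G$ acts locally linearly, and that the spheres $\Sigma_i$ are bicollared. Theorems \ref{thm:lucas} and \ref{thm:main} then hold with homeomorphisms in place of diffeomorphisms, which includes \cite[Thm~E]{L2}. We allow standard charts to be homeomorphisms, and use linear charts in place of the exponential map. For the general position argument of Section \ref{subsec:meridians}, subdivide a path or disk so that each simplex maps into a linear chart, push the vertices and edges into $M^\circ$, and apply the smooth argument to each triangle in its own chart. The map $k$ of Section \ref{sec:slides} is a composition of finitely many pushes in Euclidean charts. Lemma \ref{lem:local} and the computation of the intersection number each take place in a single chart. The remaining arguments are unchanged.

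\end{document}
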